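\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Sch}{{\mathfrak S}}
\newcommand{\ol}[1]{{\overline{#1}}}
\newcommand{\wt}[1]{{\widetilde{#1}}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sg}{sg}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Quantum Pieri-type formula]
{A quantum Pieri-type formula for all special classes on isotropic flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the product of an arbitrary Schubert class with a special
Schubert class in the equivariant quantum cohomology of a symplectic, odd
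orthogonal, or even orthogonal flag manifold. The special class may come from
any isotropic Grassmannian and from either of its tautological bundles. Each
non-equivariant coefficient is zero or a power of $2$ that is read from a
graph, and each equivariant coefficient is an explicit positive polynomial.
We also evaluate the corresponding $K$-theoretic Gromov--Witten invariants in
every degree. The proofs rest on a parametrization, by root subgroups, of the
rational curves joining two opposite Schubert varieties.
\end{abstract}

\maketitle

\section*{Introduction}

The Schubert classes $\Sch_w$ of a flag manifold $G/B$ form a basis of its
quantum cohomology ring over the polynomials in the quantum parameters. The
constants in the expansion
$$
\Sch_u\star\Sch_v\ =\ \sum_{w,d} c^{w,d}_{u\,v}\,q^d\,\Sch_w
$$
count rational curves of degree $d$ meeting three Schubert varieties, and
those with $d=0$ are the structure constants of ordinary cohomology. A central
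problem is to describe them combinatorially. For $G=SL_n\C$ and $d=0$, Hodges
and Yin~\cite{HY} recently gave a counting rule. Much less is known for the
symplectic and orthogonal groups.

Pieri-type formulas treat the case in which $\Sch_v$ is a special class pulled
back from a Grassmannian. For $SL_n\C$ they are known in quantum
cohomology~\cite{CF,Po99} and in equivariant quantum
$K$-theory~\cite{FGLX,NNS}. On isotropic Grassmannians there are
classical~\cite{HB,PR}, quantum~\cite{BKT,LL}, equivariant~\cite{LR}, and
$K$-theoretic~\cite{BR,Ra} versions. On isotropic flag manifolds, Bergeron and
Sottile~\cite{BS} found the formula in types $B$ and $C$ for special classes
from the Grassmannian of maximal isotropic subspaces, and its nonzero
coefficients are powers of $2$. Kirillov and Maeno~\cite{KM} obtained a
Pieri-type identity in a noncommutative algebra of type $B$. The strongest
previous result known to us is that of Samuel~\cite{Sa}. He gives positive
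formulas, with two independent sets of equivariant parameters, for one family
of special classes at every node in types $B$ and $C$ and for one family in
type $D$. His general coefficients are sums over chains or marked subwords,
and they concern $d=0$.

We give a closed formula for both families of special classes, for every
isotropic Grassmannian of type $B$, $C$, or $D$, and for every degree $d$. It
holds equivariantly and has a counterpart for $K$-theoretic Gromov--Witten
invariants. In particular, the powers of $2$ found in~\cite{BS} persist in
this whole range.

As in~\cite{So,BS,BKT,LR,Ra}, the multiplicities come from quadrics in a
projective space. The new point is how the quadrics are found. We extend the
parametrization of Richardson varieties of Deodhar~\cite{De} and Marsh and
Rietsch~\cite{MR}, which is also the starting point of~\cite{HY}, to spaces of
curves of any degree. (For tilted Richardson varieties, which correspond to
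the minimal degree, see~\cite{GGG,HeYu}.) We then show that a certain class of
intersections of quadrics is preserved when its members are swept out by a
root subgroup.

\section{Statement of results}\label{sec:results}

Let $V=\C^N$, where $N$ is $2n$ or $2n+1$, with basis $e_1,\dots,e_N$ and
coordinates $v_1,\dots,v_N$. Put $[j]:=\{1,\dots,j\}$ and $\ol a:=N+1-a$. The
group $G$ is either the symplectic group of $\sum_{a\le n}v_a\wedge v_{\ol a}$
(type $C$) or the special orthogonal group of $\sum_{a\le\ol a}v_av_{\ol a}$
(type $B$ for odd $N$, type $D$ for even $N$). We assume $n\ge2$, and $n\ge3$
in type $D$. In type $B$ we write $o:=n+1$ for the middle index.

Let $T$, $B$, and $B^-$ be the diagonal, upper triangular, and lower
triangular subgroups of $G$. The Weyl group $W$ permutes $[N]$. In $X:=G/B$ we
have the Schubert varieties $X_w:=\ol{BwB/B}$ and $X^w:=\ol{B^-wB/B}$, and
$\Sch_w:=[X^w]$. A point $gB$ determines subspaces
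$F_m:=g\langle e_1,\dots,e_m\rangle$ for $1\le m<N$.

Let $J=[j]$ for some $j<N$; in type $D$ we also allow
$J=[n-1]\cup\{\ol n\}$. Let $E_J\subset V$ be defined by $v_a=0$ for $a\in J$.
Set $\epsilon:=1$ if $G$ is orthogonal and both $F_m$ and $E_J$ are isotropic,
and $\epsilon:=0$ otherwise. The {\em special Schubert varieties} are
$$
\Omega\ :=\ \{F_m\cap E_J\neq0\},\qquad\mbox{of codimension}\quad
p\ :=\ \#J+1-m-\epsilon\ \ge\ 1.
$$
For orthogonal $G$ we require that neither $m$ nor $\dim E_J$ equal $n+1$, as
those cases give only repetitions or unions of the others. For $m\le n$ these
are the special classes of~\cite{BKT}. For $m>n$ they are the Chern classes of
$F_{N-m}^*$, as in~\cite{PR,LL}. The classes considered in~\cite{BS} are those
with $m=n$ in types $B$ and $C$.

Let $y_a$ be the weight of $e_a$, so that $y_{\ol a}=-y_a$. We write the root
$y_b-y_a$ as $a\to b$. It is also $\ol b\to\ol a$; a short root of type $B$ is
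always written in the form $a\to o$. Let $\alpha_1,\dots,\alpha_n$ be the
simple roots, $\theta$ the highest root, and $2\rho$ the sum of the positive
roots. Put $\alpha_0:=-\theta$, and let $s_i\in W$ be the reflection in
$\alpha_i$ for $0\le i\le n$. Degrees of curves are elements of the coroot
lattice.

\begin{defn}
The {\em quantum Bruhat graph}~\cite{BFP} has vertex set $W$. For a positive
root $\gamma$, there is an edge from $w$ to $ws_\gamma$ of weight $0$ if
$\ell(ws_\gamma)=\ell(w)+1$, and of weight $\gamma^\vee$ if
$\ell(ws_\gamma)=\ell(w)+1-\langle2\rho,\gamma^\vee\rangle$. A triple
$\tau=(u,w,d)$ is {\em admissible} if some directed path from $u$ to $w$ has
total weight $d$. Any such path has length
$$
\ell(\tau)\ :=\ \ell(w)-\ell(u)+\langle2\rho,d\rangle.
$$
\end{defn}

Thus $(u,w,0)$ is admissible exactly when $u\le w$ in the Bruhat order. Put
$d_0(w):=w^{-1}\theta^\vee$, and $d_i(w):=0$ for $i>0$.

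\begin{defn}\label{def:sequence}
A {\em distinguished sequence} for an admissible triple $\tau=(u,w,d)$ is a
list of $\ell(\tau)$ roots obtained as follows. If $\ell(\tau)=0$, it is
empty. Otherwise choose $i\in\{0,\dots,n\}$ with $w^{-1}\alpha_i<0$, and set
$$
\tau':=(u,\ s_iw,\ d-d_i(w)),\qquad
\tau'':=(s_iu,\ s_iw,\ d-d_i(w)+d_i(u)).
$$
\begin{enumerate}
\item[(a)] If $\tau'$ is admissible, append $-\alpha_i$ to a distinguished
sequence for $\tau'$.
\item[(b)] If not, apply $s_i$ to each term of a distinguished sequence for
$\tau''$.
\end{enumerate}
\end{defn}

We show in Section~\ref{sec:curves} that $\tau''$ is admissible in case (b),
and we give explicit choices of $i$ for which the recursion stops. When $d=0$,
one may simply read the indices $i$ from a reduced word for $w$.

\begin{defn}\label{def:diagram}
Fix $m$. The {\em diagram} of a distinguished sequence consists of a set
$S\subset[N]$ and a graph $\Gamma$. The vertices of $\Gamma$ are the elements
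of $[N]$ and a symbol $\infty$, except that for orthogonal $G$ the indices $a$
and $\ol a$ name the same vertex. Begin with $S=\{u(1),\dots,u(m)\}$, and join
each vertex in $S\cap\ol S$ to $\infty$. Then, for each root $a\to b$ of the
sequence in turn:
\begin{enumerate}
\item[(1)] If $a\in S$, put $b$ in $S$. Next, if $\ol b\in S$, put $\ol a$ in
$S$.
\item[(2)] If now $a,b,\ol a,\ol b$ all lie in $S$, join $a$ to $b$ and
$\ol a$ to $\ol b$.
\end{enumerate}
A component of $\Gamma$ is {\em free} if it contains $\infty$ or, in type $C$,
if it contains some pair $a,\ol a$. A {\em block} is a component which is not
free and has at least two vertices. Let $k$ be the number of blocks, where in
type $C$ the blocks $A$ and $\ol A$ count as one. In type $B$ with $o\in S$,
let $\delta+1$ be the number of components of $\Gamma-o$ that contain a
neighbor of $o$. In all other cases put $\delta:=0$. We call $\tau$
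{\em minimal} if
$$
\#S-k\ =\ m+\ell(\tau).
$$
\end{defn}

By Theorem~\ref{thm:C} below, $S$, $k$, and $\delta$ depend only on $\tau$ and
$m$.

\begin{mainthm}[Quantum Pieri-type formula]\label{thm:A}
For every $u\in W$ and every special Schubert variety $\Omega$,
$$
\Sch_u\star[\Omega]\ =\ \sum c(\tau)\,q^d\,\Sch_w,
$$
summed over the minimal triples $\tau=(u,w,d)$ with $\ell(\tau)=p$, where
$$
c(\tau)\ =\ 2^{\,k+\delta-\epsilon}\qquad\mbox{if }k\ge\epsilon.
$$
The case $k<\epsilon$ arises only in type $D$ with $\#J=n$. There $c(\tau)$ is
$1$ if $\#(S\setminus J)$ is odd and $0$ if it is even.
\end{mainthm}

\begin{ex}
Write $w$ as $w(1)\cdots w(n)$. In $Sp_4\C/B$, take $u=31$, $m=1$, and
$J=[2]$, so that $\Omega=X^{31}$ and $p=2$. Here are three admissible triples
of length $2$.
$$
\begin{array}{c|c|c|c|c|c}
w&d&\mbox{sequence}&S&k&\mbox{coefficient}\\\hline
24&\alpha_1^\vee&3\to1,\ 1\to2&\{1,2,3,4\}&1&2\\
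12&\alpha_1^\vee+\alpha_2^\vee&3\to4,\ 4\to1&\{1,3,4\}&0&1\\
31&\alpha_1^\vee&3\to1,\ 1\to3&\{1,3\}&0&0
\end{array}
$$
The last is not minimal. This agrees with the product
$\Sch_{31}\star\Sch_{31}=2q_1\Sch_{24}+q_1q_2$, which follows from the quantum
Chevalley formula~\cite{FW} and the identity
$\Sch_{31}=\Sch_{21}\star\Sch_{21}-q_1$.
\end{ex}

Theorem~\ref{thm:A} is the non-equivariant limit of the next result.

\begin{mainthm}\label{thm:B}
In $T$-equivariant quantum cohomology, the coefficient of $q^d\Sch_w$ in
$\Sch_u\star[\Omega]$ is zero unless $(u,w,d)$ is admissible and minimal. In
that case it equals
\begin{equation}\label{eq:equivariant}
2^\delta\sum_{b\in S\setminus J}(-2y_b)^{k-\epsilon}\,
\frac{\prod_{a\in J\setminus S}(y_a-y_b)}
     {\prod_{a\in S\setminus J,\ a\neq b}(y_a-y_b)}.
\end{equation}
\end{mainthm}

Section~\ref{sec:positive} expands~\eqref{eq:equivariant}, without
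cancellation, as a polynomial in the simple roots with non-negative
coefficients. This exhibits the positivity proved in general by
Mihalcea~\cite{Mi}.

Both theorems come from a geometric description of the diagram. Let $M_\tau$
be the variety of three-pointed stable maps of genus $0$ and degree $d$ which
send the first point into $X^u$ and the second into $X_w$. Let
$\ev:M_\tau\to X$ be evaluation at the third point, and set
$$
Y_\tau\ :=\ \{(f,v)\in M_\tau\times V\mid v\in F_m(\ev f)\}.
$$
Put $\sg(a):=-1$ if $G$ is symplectic and $a>n$, and $\sg(a):=1$ otherwise.
Define $Q_a:=\sg(a)v_av_{\ol a}$, and $Q_A:=\sum_{a\in A}Q_a$ for a set $A$ of
vertices other than $\infty$. Writing $V_S$ for the span of the $e_a$ with
$a\in S$, set
$$
Z\ :=\ \{v\in V_S\mid Q_A(v)=0\mbox{ for every block }A\}.
$$

\begin{mainthm}\label{thm:C}
For every admissible $\tau$, the image of the projection $Y_\tau\to V$ is $Z$,
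a complete intersection of $k$ quadrics in $V_S$. A general fibre of
$Y_\tau\to Z$ has $2^\delta$ irreducible components, each of them rational.
\end{mainthm}

Since this does not require minimality, it also computes invariants in
$K$-theory. Let $P$ be $\PP V$ if $\epsilon=0$, and the quadric of isotropic
lines if $\epsilon=1$. We regard $\Lambda:=\PP E_J$ as a subvariety of $P$.

\begin{mainthm}\label{thm:D}
The equivariant $K$-theoretic Gromov--Witten invariant
$I_d(\cO_{X^u},\cO_{X_w},\cO_\Omega)$ is zero unless $(u,w,d)$ is admissible,
and then it equals
$$
\chi_T\bigl(P,\ [\cO_{\PP Z}]\cdot[\cO_\Lambda]\cdot(1+[\cO(-1)])^\delta\bigr).
$$
If $k\ge\epsilon$, its non-equivariant value is
$$
\sum_{j=0}^{\#S-k-m-p}(-1)^j\binom{\kappa}{j}2^{\kappa-j},
\qquad\mbox{where }\kappa:=k+\delta-\epsilon.
$$
If $k<\epsilon$, that value is $1$ when $\#S=\#J$ and $\#(S\setminus J)$ is
odd, and is $0$ otherwise.
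\end{mainthm}

Sums of this shape occur for Grassmannians and $d=0$ in~\cite{BR,Ra}.
Theorem~\ref{thm:D} determines the product $\cO_{X^u}\star\cO_\Omega$ in
equivariant quantum $K$-theory through a unitriangular system: the invariant
is the sum of the coefficients of all $q^{d'}\cO_{X^v}$ with $(v,w,d-d')$
admissible. We do not obtain a cancellation-free solution of this system.

Section~\ref{sec:curves} parametrizes $M_\tau$ by a distinguished sequence.
Section~\ref{sec:quadrics} follows the effect of each root on $Z$ and proves
Theorem~\ref{thm:C}. The other theorems are deduced in
Section~\ref{sec:pieri}.

\section{Curves joining opposite Schubert varieties}\label{sec:curves}

The arguments of this section apply to any simple group $G$. We write
$x_\beta(t)$ for the root subgroup of a root $\beta$, and $U$ for the
unipotent radical of $B$.

\subsection{Gromov--Witten varieties}

We use the following known facts. The variety $M_\tau$ is nonempty if and only
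if $d$ is at least the weight of a shortest path from $u$ to $w$, and every
path from $u$ to $w$ has at least that weight~\cite{FW,Po05,BCLM}. For $i>0$
the cycle $w,ws_i,w$ has weight $\alpha_i^\vee$. Hence $M_\tau$ is nonempty
exactly when $\tau$ is admissible. It is then irreducible and has rational
singularities~\cite[Corollaries 3.1 and 3.3]{BCMP}. By Kleiman's
transversality theorem~\cite{Kl}, it has dimension $\ell(\tau)$ and contains
the dense open set
$$
R_\tau:=\{f:\PP^1\to X\mid \deg f=d,\ f(0)\in B^-uB/B,\ f(\infty)\in BwB/B\},
$$
on which $\ev f=f(1)$. The coefficient of $q^d\Sch_w$ in
$\Sch_u\star[\Omega]$ and the invariant of Theorem~\ref{thm:D} are,
respectively,
\begin{equation}\label{eq:GW}
\int_{M_\tau}\ev^*[\Omega]\qquad\mbox{and}\qquad
\chi_T(M_\tau,\ \ev^*[\cO_\Omega]).
\end{equation}

\subsection{Cells in a loop space}

We describe $R_\tau$ as an intersection of two cells, using the standard
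dictionary between curves and the affine Weyl group that underlies Peterson's
theory (see~\cite{LS}). Let $\wt W$ consist of the elements $wz^\lambda$, with
$w\in W$ and $\lambda$ a cocharacter of $T$, and put
$\ell(wz^\lambda):=\ell(w)+\langle2\rho,\lambda\rangle$. Set $\wt s_i:=s_i$
for $i>0$ and $\wt s_0:=z^{\theta^\vee}s_0$, so that
$$
\wt s_i\,wz^\lambda\ =\ s_iw\,z^{\lambda-d_i(w)}.
$$
Call $i$ a {\em descent} of $\eta=wz^\lambda$ if $w^{-1}\alpha_i<0$. Exactly
one of $\eta$ and $\wt s_i\eta$ has the descent $i$, and if $\eta$ does, then
$\ell(\wt s_i\eta)=\ell(\eta)-1$. For $i=0$ this follows by counting
inversions, since $\langle\beta,\theta^\vee\rangle\in\{0,1\}$ for every
positive root $\beta\neq\theta$.

Let $I^-\subset G(\C[[z]])$ and $I^+\subset G(\C[[z^{-1}]])$ be the Iwahori
subgroups defined by $g(0)\in B^-$ and $g(\infty)\in B$. In the set
$G(\C[z^{\pm1}])/T\,U(\C[z^{\pm1}])$, define
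$$
C^\xi:=\{g\mid g\in I^-\xi\,U(\C((z)))\},\qquad
C_\eta:=\{g\mid g\in I^+\eta\,U(\C((z^{-1})))\}
$$
for $\xi,\eta\in\wt W$. By the Iwasawa decomposition, each of these two
families partitions that set.

For $\xi=uz^\lambda$ and $\eta=wz^\mu$, sending $g$ to the curve
$f(z)=g(z)B$ gives a bijection
\begin{equation}\label{eq:cells}
C^\xi\cap C_\eta\ \longrightarrow\ R_{(u,w,\mu-\lambda)}.
\end{equation}
Indeed, $f(0)$ and $f(\infty)$ lie in the required Schubert cells. Applying
$g(z)$ to a highest weight vector of weight $\omega$ gives a Laurent
polynomial with no zero in $\C^*$, whose extreme exponents are
$\langle\omega,\lambda\rangle$ and $\langle\omega,\mu\rangle$. Thus
$\deg f=\mu-\lambda$. Conversely, every $f$ has a lift $g$, because
$B$-bundles on $\C^*$ are trivial. The lift is unique up to right
multiplication by some $z^\nu$, which adds $\nu$ to both $\lambda$ and $\mu$.

Put $x_i^\pm(t):=x_{\pm\alpha_i}(t)$ for $i>0$ and
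$x_0^\pm(t):=x_{\pm\alpha_0}(tz^{\mp1})$. Then $x_i^\pm(t)\in I^\pm$. These
elements generate a group $L_i$ of rank one, which contains a representative
$\dot s_i$ of $\wt s_i$.

\begin{lem}\label{lem:rank-one}
If $i$ is a descent of $\eta$ and $\eta'=\wt s_i\eta$, then
$$
C_\eta\ =\ \dot s_iC_{\eta'}\ \sqcup\ \bigsqcup_{t\neq0}x_i^-(t)\,C_{\eta'}.
$$
For every $\xi$, the set $C^\xi\cup C^{\wt s_i\xi}$ is stable under $L_i$.
\end{lem}

\begin{proof}
We may work with $I^+$-orbits in $G(\C((z^{-1})))/T\,U(\C((z^{-1})))$. Let $H$
be the pro-unipotent radical of the parahoric subgroup generated by $I^+$ and
$L_i$. Then $I^+=x_i^+(\C)HT$, and $L_i$ permutes the $H$-orbits. As $i$ is
not a descent of $\eta'$, the group $x_i^+(\C)$ fixes the point $\eta'$, so
$I^+\eta'=H\eta'$. The stabilizer in $L_i$ of this orbit contains a Borel
subgroup and does not contain $\dot s_i$, so it equals that Borel subgroup.
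The $L_i$-translates of $H\eta'$ are therefore disjoint and indexed by
$\PP^1$. Finally, $I^+\eta=x_i^+(\C)\dot s_iH\eta'$ is the union of all these
translates except $H\eta'$ itself. This proves the formula, and shows that
$C_\eta\cup C_{\eta'}$ is $L_i$-stable. The same argument for $I^-$ gives the
second statement.
\end{proof}

\subsection{The parametrization}

\begin{prop}\label{prop:step}
Let $\tau$ be admissible, and let $i,\tau',\tau''$ be as in
Definition~\ref{def:sequence}.
\begin{enumerate}
\item[(a)] If $\tau'$ is admissible, there is a birational map
$\C\times M_{\tau'}\dashrightarrow M_\tau$ under which $\ev$ becomes
$(t,f)\mapsto x_{-\alpha_i}(t)\ev f$.
\item[(b)] Otherwise $\tau''$ is admissible, and there is a birational map
$M_{\tau''}\dashrightarrow M_\tau$ under which $\ev$ becomes
$f\mapsto\dot s_i(1)\ev f$. Moreover, the maps $(t,f)\mapsto\ev f$ and
$(t,f)\mapsto x_{\alpha_i}(t)\ev f$ differ by a birational automorphism of
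$\C\times M_{\tau''}$.
\end{enumerate}
\end{prop}

\begin{proof}
The injections below have closed graphs, being defined by equations of the
form $f'(z)=g(z)f(z)$ for all $z\in\C^*$. In characteristic zero, such an
injection between irreducible varieties of equal dimension is birational.

Put $\xi=u$, $\eta=wz^d$, $\xi'=\wt s_i\xi$, and $\eta'=\wt s_i\eta$.
By~\eqref{eq:cells} we may identify $R_\tau$, $R_{\tau'}$, and $R_{\tau''}$
with $C^\xi\cap C_\eta$, $C^\xi\cap C_{\eta'}$, and $C^{\xi'}\cap C_{\eta'}$.
Since $x_i^-(t)$ preserves $C^\xi$, Lemma~\ref{lem:rank-one} gives
$$
R_\tau\ =\ (C^\xi\cap\dot s_iC_{\eta'})\ \sqcup\
\bigsqcup_{t\neq0}x_i^-(t)\,R_{\tau'}.
$$
In case (a) this injects $\C^*\times R_{\tau'}$ into $R_\tau$, and both have
dimension $\ell(\tau)$. Evaluating at $z=1$ proves (a).

In case (b) the set $R_{\tau'}$ is empty, so
$$
\dot s_i^{-1}R_\tau\ \subset\ (C^\xi\cup C^{\xi'})\cap C_{\eta'}\ =\ R_{\tau''}.
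$$
Thus $\tau''$ is admissible and $\ell(\tau'')\ge\ell(\tau)$. But
$\ell(\tau'')=\ell(\eta')-\ell(\xi')$ is $\ell(\tau)$ or $\ell(\tau)-2$, so the
dimensions agree. The last display also shows that $x_i^+(t)$ preserves
$R_{\tau''}$. The required automorphism is $(t,f)\mapsto(t,x_i^+(t)f)$.
\end{proof}

\begin{thm}\label{thm:param}
Every admissible $\tau$ has a distinguished sequence. For any distinguished
sequence $\beta_1,\dots,\beta_\ell$, there is a birational map
$\C^\ell\dashrightarrow M_\tau$ under which $\ev$ becomes
$$
(t_1,\dots,t_\ell)\ \longmapsto\
x_{\beta_\ell}(t_\ell)\cdots x_{\beta_1}(t_1)\,uB.
$$
\end{thm}

\begin{proof}
The second statement follows from Proposition~\ref{prop:step} by induction
along the recursion. For the first, we must choose the indices $i$ so that the
recursion stops.

Let $\nu$ be the sum of the positive coroots. In the Coxeter group generated
by the $\wt s_i$, take a reduced expression
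$z^\nu=\wt s_{j_1}\cdots\wt s_{j_L}$, where $L=\langle2\rho,\nu\rangle$. Use
first the letters of a reduced word for $w$, from left to right, which reduces
$w$ to the identity. Then repeat the period $j_1,\dots,j_L$. One period takes
$z^\mu$ to $z^{\mu-\nu}$ and so lowers $\ell$ by $L$ in $L$ steps. Hence each
index is a descent when it is used.

Case (a) lowers $\ell(\tau)$ and case (b) preserves it. Suppose that only case
(b) occurs during $r$ consecutive periods, which lead from $\tau_1$ to
$\tau_2$, with $\ell(\tau_1)>0$. By the proof of Proposition~\ref{prop:step},
$f\mapsto z^{-r\nu}f$ maps $R_{\tau_1}$ into $R_{\tau_2}$. Embed $X$ using the
representation of highest weight $2\rho$. The curves in both sets then have
degree at most $D:=\ell(\tau)+\dim X$.

Since $R_{\tau_1}$ is infinite, some $f\in R_{\tau_1}$ is not a constant map
to a $T$-fixed point. As $\nu$ is regular, $f$ has two nonzero weight
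coordinates whose weights pair differently with $\nu$. Their ratio is a
rational function of degree at most $D$. Passing to $z^{-r\nu}f$ multiplies it
by $z^e$ with $|e|\ge r$, and the result again has degree at most $D$. Thus
$r\le2D$, and the recursion stops.
\end{proof}

The number of steps is thus polynomial in $n$ and $\ell(\tau)$. Each test of
admissibility is one comparison in the Bruhat order, by the formula for curve
neighborhoods in~\cite{BM15}. So each coefficient in Theorem~\ref{thm:A} can
be computed in time polynomial in $n$.

\section{Root subgroups and intersections of quadrics}\label{sec:quadrics}

By Theorem~\ref{thm:param}, the projection $Y_\tau\to V$ is birationally
equivalent to the map
\begin{equation}\label{eq:sweep}
\C^\ell\times\langle e_{u(1)},\dots,e_{u(m)}\rangle\longrightarrow V,\qquad
(t,v)\longmapsto x_{\beta_\ell}(t_\ell)\cdots x_{\beta_1}(t_1)\,v.
\end{equation}
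We study this map one factor at a time.

\subsection{The effect of one root}

At every stage of Definition~\ref{def:diagram}, a vertex $a\neq\infty$ lies on
an edge if and only if $a\in S\cap\ol S$. Hence $Q_A$ vanishes on $Z$ for
every component $A$ that is not free, including the isolated vertices. In type
$C$ we have $Q_{\ol A}=-Q_A$. The $k$ quadrics defining $Z$ involve disjoint
sets of variables, and each has rank at least $3$. Thus $Z$ is a product of a
vector space and $k$ irreducible quadric cones. It has dimension $\#S-k$ and
rational singularities, and no $v_a$ with $a\in S$ vanishes identically on it.

For $\beta=(a\to b)$ and a suitable scaling of $t$, the element $x_\beta(t)$
changes only the following coordinates:
$$
\begin{array}{lll}
v_b\mapsto v_b+tv_a,&v_{\ol a}\mapsto v_{\ol a}-\sg(a)\sg(b)\,tv_{\ol b}
   &\mbox{if }b\neq\ol a,o,\\[2pt]
v_{\ol a}\mapsto v_{\ol a}+tv_a&&\mbox{if }b=\ol a,\\[2pt]
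v_o\mapsto v_o+tv_a,&v_{\ol a}\mapsto v_{\ol a}-2tv_o-t^2v_a&\mbox{if }b=o.
\end{array}
$$
In each case $Q_a+Q_b$ is preserved, and $Q_b$ increases by
\begin{equation}\label{eq:change}
\sg(b)\,t\,v_av_{\ol b}\quad\mbox{if }b\neq o,\qquad\qquad
tv_a(2v_o+tv_a)\quad\mbox{if }b=o.
\end{equation}

\begin{lem}\label{lem:sweep}
Suppose that $\beta=(a\to b)$ changes the diagram $(S,\Gamma)$ to
$(S',\Gamma')$, and let $Z,Z'$ be the associated varieties. Then
$\psi(t,v):=x_\beta(t)v$ is a dominant map $\C\times Z\to Z'$, and one of the
following holds.
\begin{enumerate}
\item[(1)] $Z'=Z$, and $\psi$ is a trivial bundle with fibre $\C$.
\item[(2)] $\dim Z'=\dim Z+1$. The degree of $\psi$ is $2$ if $b=o$ and
$a,o\in S$, and is $1$ otherwise.
\end{enumerate}
When an edge is drawn, {\rm(1)} holds if and only if $a$ and $b$ lie in the
same component of $\Gamma$ or both lie in free components.
\end{lem}

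\begin{proof}
Suppose that no edge is drawn. On $V_{S'}$, either $x_\beta(t)$ is the
identity and $S'=S$, or it adds a nonzero multiple of $tv_c$ to a single
coordinate $v_{c'}$. In the latter case $c\in S$, $S'=S\cup\{c'\}$, and
$\ol{c'}\notin S'$, so that $v_{c'}$ occurs in none of the quadrics. If $S'=S$
we have (1). Otherwise $Z'=Z\times\C e_{c'}$ and $\psi$ is birational.

Now suppose that an edge is drawn. Then $a\in S$, and $\ol b\in S$ unless
$b=o$. Each block of $\Gamma'$ is a union of components of $\Gamma$ that are
not free, so $Z\subset Z'$. Since $a$ and $b$ are joined in $\Gamma'$, the
variety $Z'$ is stable under $x_\beta(t)$.

Let $O\subset V_{S'}$ be the open set where $v_av_{\ol b}\neq0$, or where
$v_a\neq0$ if $b=o$. It is stable under $x_\beta(t)$ and meets $Z$. On $O$,
the condition $v_{\ol a}=0$ is equivalent to $Q_a=0$, and $v_b=0$ is
equivalent to $Q_b=0$. Therefore $Z\cap O$ is the common zero set in $O$ of
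the $Q_A$, as $A$ runs over all components of $\Gamma$ that are not free. The
same holds for $Z'$ and $\Gamma'$.

If the components of $a$ and $b$ in $\Gamma$ coincide or are both free, the
two systems of equations agree, and we have (1). Otherwise let $A$ be one of
these two components that is not free. Then
$$
Z\cap O\ =\ Z'\cap O\cap\{Q_A=0\}.
$$
Along an orbit of $x_\beta$, the function $Q_A$ changes by a nonzero constant
multiple of~\eqref{eq:change}. The constant is $\pm1$, except in type $C$ when
the two components are $A$ and $\ol A$ and $b\neq\ol a$, where it is $\pm2$.
So every orbit in $Z'\cap O$ meets $Z$ in a finite nonempty set, which is a
single point if $b\neq o$. If $b=o$, the orbit of $v\in Z\cap O$ meets $Z$ at
$t=0$ and $t=-2v_o/v_a$. These are distinct for general $v$ exactly when
$o\in S$. This gives (2).
\end{proof}

\begin{prop}\label{prop:degree}
The image of $Y_\tau\to V$ is $Z$. The map $Y_\tau\to Z$ is generically finite
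exactly when $\tau$ is minimal, and then it has degree $2^\delta$. In types
$C$ and $D$, the field $\C(Y_\tau)$ is purely transcendental over $\C(Z)$ for
every admissible $\tau$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:sweep} to each factor of~\eqref{eq:sweep}. The image is
dense in $Z$, and it is closed because $M_\tau$ is projective. The criterion
for generic finiteness holds because $\dim Y_\tau=m+\ell(\tau)$. In types $C$
and $D$, each $\psi$ is birational or a trivial bundle, which proves the rest.

In type $B$ with $\tau$ minimal, every step raises the dimension. Each new
edge then joins two distinct components, so $\Gamma$ is a forest. The steps of
degree $2$ are those that draw an edge at $o$ when $o$ already lies on an
edge, and there are $\delta$ of them.
\end{proof}

This proves Theorem~\ref{thm:C} in types $C$ and $D$, and it is all that
Theorems~\ref{thm:A} and~\ref{thm:B} require.

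\subsection{The odd orthogonal case}\label{sec:typeB}

Let $G$ have type $B$. Order the vertices as $\infty<1<\dots<n<o$. Two edges
{\em cross} if their four endpoints alternate in this order. Call a diagram
{\em nested} if, whenever two edges cross, their endpoints other than $o$ lie
in one component of $\Gamma-o$.

Suppose that $a<b<c$ are neighbors of $o$ in a nested diagram. A path from $a$
to $c$ in $\Gamma-o$ either visits $b$ or crosses the edge $bo$, so $b$ lies
in the component of such a path. Thus the neighbors of $o$ in any one
component of $\Gamma-o$ are consecutive among all neighbors of $o$. This
orders the components containing them as $A_0,\dots,A_\delta$. The vertex
$\infty$ is isolated if $m\le n$, and otherwise it is a neighbor of $o$ and
lies in $A_0$. For $1\le j\le\delta$ put
$P_j:=Q_o+Q_{A_j}+\dots+Q_{A_\delta}$, and define
$$
\wt Z\ :=\ \{(v,h)\in Z\times\C^\delta\mid
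h_j^2=P_j(v)\mbox{ for }1\le j\le\delta\}.
$$
When $\delta=0$, and in particular in types $C$ and $D$, we set $\wt Z:=Z$.

\begin{lem}\label{lem:cover}
The cone $\wt Z$ is irreducible and has rational singularities.
\end{lem}

\begin{proof}
Assume $\delta>0$ and write $h_{\delta+1}:=v_o$. In $V_S\times\C^\delta$, the
equations of $\wt Z$ are
$$
Q_{A_j}+h_{j+1}^2\ =\ h_j^2\qquad(1\le j\le\delta),
$$
together with $Q_{A_0}+h_1^2=0$ if $\infty\notin A_0$, and the equations of
the blocks not containing $o$. Replace each right side $h_j^2$ by $s^2h_j^2$.
For $s\neq0$ the result is isomorphic to $\wt Z$, by scaling $h_{j+1}$ and the
variables of $A_j$ by $s^j$. For $s=0$ it is a product of a vector space and
quadric cones of rank at least $3$. This is a complete intersection with
rational singularities, so the family is flat along $s=0$. Having rational
singularities is an open condition on the fibres of a flat family~\cite{El}.
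Hence $\wt Z$ has rational singularities near its vertex, and so everywhere.
Being normal and connected, it is irreducible.
\end{proof}

Say that a map $\phi:Y\to V$ is {\em modeled} on a nested diagram if it lifts
to a dominant rational map $Y\dashrightarrow\wt Z$ for which $\C(Y)$ is purely
transcendental over $\C(\wt Z)$. Its general fibre over $Z$ then has
$2^\delta$ components, all rational.

\begin{lem}\label{lem:model}
Suppose that $\phi$ is modeled on a nested diagram $(S,\Gamma)$, and that
$\beta=\pm\alpha_i$ changes this diagram to $(S',\Gamma')$. Then
$(S',\Gamma')$ is nested, and $(t,y)\mapsto x_\beta(t)\phi(y)$ is modeled on
it.
\end{lem}

\begin{proof}
A new edge joins two consecutive vertices and so crosses nothing. Thus
$\Gamma'$ is nested. Write $\beta=(a\to b)$ and $v'=x_\beta(t)v$. It suffices
to lift $\psi$ to a map $\C\times\wt Z\to\wt Z'$ that gives a purely
transcendental extension of function fields. Any lift is dominant, as $\wt Z'$
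is irreducible and finite over $Z'$. There are three cases.

{\em The new edge joins two different $A_j$.} Since $\Gamma'$ is nested, these
are $A_{j-1}$ and $A_j$ for some $j$. Then $Z'=Z$ and $\delta'=\delta-1$. The
$P_l$ with $l\neq j$ are invariant under $x_\beta$, and they are the functions
that define $\wt Z'$. So forgetting $h_j$ gives a lift. Since
$h_j^2=P_j(v')\pm t\,v'_av'_{\ol b}$, the function field of $\C\times\wt Z$ is
$\C(\wt Z')(h_j)$, and $h_j$ is transcendental by a count of dimensions.

{\em The new edge joins $n$ to $o$, where $o\in S$ and $n$ lies in no $A_j$.}
The component $A$ of $n$ in $\Gamma$ is not free, so $Q_A=0$ on $Z$. It
becomes $A_{\delta+1}$. The new functions $P'_j=P_j+Q_A$ and
$P'_{\delta+1}=Q_o+Q_A$ are invariant under $x_\beta$, so setting
$h_{\delta+1}:=v_o$ gives a lift. It is birational, because
$t=(v'_o-h_{\delta+1})/v'_a$.

{\em All other cases.} Here $\delta'=\delta$. Each $A_j$ is unchanged or
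absorbs a component that is not free, so $P'_j=P_j$ on $Z$. If the new edge
joins $o$ to $n\in A_j$, then $j=\delta$, because $\Gamma'$ is nested. It
follows that every $P'_j$ is invariant under $x_\beta$ on $Z'$. Thus
$\C\times\wt Z$ is the pullback of $\wt Z'\to Z'$ along $\psi$. By
Lemma~\ref{lem:sweep}, $\psi$ is birational or a trivial bundle, since degree
$2$ occurs only in the preceding case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C} in type $B$]
We show, by induction along the recursion of Definition~\ref{def:sequence},
that the diagram of $\tau$ is nested and that $Y_\tau\to V$ is modeled on it.
This is clear if $\ell(\tau)=0$. In case (a) it follows from
Proposition~\ref{prop:step}(a) and Lemma~\ref{lem:model}.

In case (b), let $(S,\Gamma)$ be the diagram of $\tau''$. The diagram of
$\tau$ is its image under $s_i$, and the map to $V$ is translated by
$\dot s_i(1)$. So we need only check that $s_i$ preserves nestedness and the
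order of the $A_j$. The reflection $s_n$ fixes every vertex. For $i<n$, the
reflection $s_i$ exchanges the vertices $c$ and $c+1$, where $c=\max(i,1)$.
There is nothing to check if one of them is isolated.

Otherwise, appending the root $\alpha_i$ would join $c$ to $c+1$. By the last
assertion of Proposition~\ref{prop:step}(b) and by Lemma~\ref{lem:model},
doing so changes neither $Z$ nor $\delta$. If $c$ and $c+1$ lay in different
components of $\Gamma$, then $Z$ would grow, by Lemma~\ref{lem:sweep}. If they
lay in different $A_j$, then $\delta$ would drop. Hence they lie in one
component of $\Gamma-o$, and exchanging them preserves the order of the $A_j$.
A new crossing can involve only an edge at $c$ and an edge at $c+1$, so the
diagram remains nested.
\end{proof}

\section{The Pieri-type formula}\label{sec:pieri}

\subsection{Proof of Theorems~\ref{thm:A} and~\ref{thm:B}}

Let $\pi:\PP(F_m)\to X$ be the bundle of lines in $F_m$, and let
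$\phi:\PP(F_m)\to P$ be the natural map. We use the standard identities
\begin{equation}\label{eq:special}
[\Omega]=\pi_*\phi^*[\Lambda]\qquad\mbox{and}\qquad
[\cO_\Omega]=\pi_*\phi^*[\cO_\Lambda].
\end{equation}
To see them, note that $\phi^{-1}\Lambda$ lies over the closed $G$-orbit in
$\PP V$. Over that orbit $\phi$ is a locally trivial bundle whose fibre is the
Schubert variety $\{e_1\in F_m\}$, and $\Lambda$ meets the orbit in a Schubert
variety. (In the orthogonal types, both are reduced and irreducible because
dimension $n+1$ was excluded.) So $\phi^{-1}\Lambda$ is irreducible, of the
expected dimension, with rational singularities. It maps onto $\Omega$ with
linear fibres, hence birationally.

Write $\phi$ also for the projection $\PP Y_\tau\to P$. By~\eqref{eq:GW},
\eqref{eq:special}, and the projection formula, the coefficient of $q^d\Sch_w$
is $\int_P\phi_*[\PP Y_\tau]\cdot[\Lambda]$. By
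Proposition~\ref{prop:degree}, this vanishes unless $\tau$ is minimal, and
then it equals
\begin{equation}\label{eq:integral}
2^\delta\int_P[\PP Z]\cdot[\Lambda].
\end{equation}

We evaluate this by localization. The quadrics $Q_A$ are $T$-invariant. So at
the fixed point $[e_b]$ of $\PP V$, the classes $[\PP Z]$ and $[\Lambda]$ and
the Euler class of the tangent space are
$$
(-2y_b)^k\prod_{a\notin S}(y_a-y_b),\qquad
\prod_{a\in J}(y_a-y_b),\qquad
\prod_{a\neq b}(y_a-y_b).
$$
If $\epsilon=1$, the fixed points of $P$ are the $[e_b]$ with $b\neq o$, and
each of the three expressions is divided by the normal weight $-2y_b$ of $P$.
Only the indices $b\in S\setminus J$ contribute, and we
obtain~\eqref{eq:equivariant}. This proves Theorem~\ref{thm:B}.

Non-equivariantly, \eqref{eq:integral} vanishes unless $\ell(\tau)=p$. If
$\epsilon=1$, the sum of the $k$ quadrics $Q_A$ is the equation of $P$ on
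$V_S$. Thus, whenever $k\ge\epsilon$, the variety $\PP Z$ is a complete
intersection in $P$ of $N-\#S$ hyperplanes and $k-\epsilon$ quadrics. As
$\Lambda$ is a linear space, \eqref{eq:integral} equals
$2^{k+\delta-\epsilon}$.

If $k<\epsilon$, then $\Gamma$ has no edges, $\delta=0$, and $Z=V_S$ is
isotropic. Minimality and $\ell(\tau)=p$ give $\#S=\#J$. Since $\#S\le n$ and
$\#J\ge N-n$, the group has type $D$ and both $V_S$ and $E_J$ are maximal
isotropic. General translates of them meet in a line if
$\dim(V_S\cap E_J)=\#(S\setminus J)$ is odd, and only in $0$ if it is even.
This proves Theorem~\ref{thm:A}.\qed

\subsection{Positivity}\label{sec:positive}

For $A\subset J$ and $K\subset[N]\setminus J$, define
$$
H(A,K):=\sum_{b\in K}\frac{\prod_{a\in A}(y_a-y_b)}
{\prod_{c\in K\setminus b}(y_c-y_b)},\qquad
H'(A,K):=\sum_{b\in K}\ \prod_{a\in A}(y_a-y_b)
\prod_{c\in K\setminus b}\frac{y_b+y_c}{y_b-y_c}.
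$$
We use $H'$ only when $E_J$ is isotropic and $A\cap\ol K=\emptyset$. These are
one-row factorial Schur and Schur $P$-type polynomials; compare the reductions
for Grassmannians in~\cite{LR}.

Suppose $k\ge\epsilon$. Choose $k-\epsilon$ of the blocks, and an index
$c\neq o$ in each. We have $-2y_b=(y_c-y_b)+(y_{\ol c}-y_b)$. Multiplying the
fraction in~\eqref{eq:equivariant} by $y_c-y_b$ has the effect of deleting $c$
from $S$. Hence~\eqref{eq:equivariant} equals
$$
2^\delta\sum_{S'}H(J\setminus S',\ S'\setminus J),
$$
summed over the $2^{k-\epsilon}$ sets $S'$ obtained from $S$ by deleting one
member of each chosen pair $c,\ol c$. If instead $k<\epsilon$, put
$K=S\setminus J$. Then $\ol K\subset J\setminus S$,
and~\eqref{eq:equivariant} equals $H'(J\setminus(S\cup\ol K),K)$.

For any $a\in A$ and $c\in K$, the identity $y_a-y_b=(y_a-y_c)+(y_c-y_b)$
gives
\begin{align*}
H(A,K)&=(y_a-y_c)\,H(A\setminus a,\,K)+H(A\setminus a,\,K\setminus c),\\
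H'(A,K)&=(y_a-y_c)\,H'(A\setminus a,\,K)
        +H'((A\setminus a)\cup\ol c,\,K\setminus c).
\end{align*}
Both functions vanish when $K$ is empty. By the residue theorem,
$H(\emptyset,K)$ is $1$ if $\#K=1$ and $0$ otherwise, while $H'(\emptyset,K)$
is $1$ if $\#K$ is odd and $0$ otherwise. So the recursions
expand~\eqref{eq:equivariant} as a sum of products of factors $y_a-y_c$ with
$a\in J$ and $c\notin J$.

Each such factor is a sum of positive roots, unless $G$ has type $D$, $\#J=n$,
and $\{a,c\}=\{n,\ol n\}$. That factor never occurs for $H'$, since
$A\cap\ol K=\emptyset$ throughout. For $H$ it can be avoided. In this case
$\epsilon=1$, so one block was not chosen and $\#(S'\setminus J)\ge2$. If $A$
contains $a\in\{n,\ol n\}$, we remove it in the first step, using some
$c\neq\ol a$.

\subsection{Proof of Theorem~\ref{thm:D}}

By Proposition~\ref{prop:degree} and Section~\ref{sec:typeB}, the projection
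$Y_\tau\to Z$ lifts to a dominant rational map to $\wt Z$ whose general fibre
is irreducible and rational. The functions $h_j$ are regular on $Y_\tau$,
since their squares are regular and $Y_\tau$ is normal. Their squares are
$T$-invariant and of degree $2$ in $v$, so the $h_j$ are $T$-invariant and of
degree $1$. We obtain a surjective $T$-equivariant morphism
$\PP Y_\tau\to\PP\wt Z$ with the same general fibre. Both varieties are
projective with rational singularities, the second by Lemma~\ref{lem:cover}.

A surjective equivariant morphism of projective varieties with rational
singularities, whose general fibre is irreducible and rational, sends the
class of the structure sheaf to the class of the structure sheaf. This is
\cite[Theorem 3.1]{BM11}, which rests on a theorem of Koll\'ar. The coordinate
ring of $\wt Z$ is free over that of $Z$, with the square-free monomials in
the $h_j$ as a basis. Therefore
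$$
\phi_*[\cO_{\PP Y_\tau}]\ =\ [\cO_{\PP Z}]\cdot(1+[\cO(-1)])^\delta.
$$
Together with~\eqref{eq:GW} and~\eqref{eq:special}, this proves the first
formula.

Now forget the torus and put $\zeta:=1-[\cO(-1)]$. A hyperplane has class
$\zeta$ and a quadric has class $\zeta(2-\zeta)$. If $k\ge\epsilon$, the
invariant is thus
$$
\chi\bigl(\Lambda,\ \zeta^{N-\#S+k-\epsilon}(2-\zeta)^\kappa\bigr).
$$
Here $\chi(\Lambda,\zeta^i)$ is $1$ for $0\le i\le N-1-\#J$ and $0$ for larger
$i$, which gives the stated sum. If $k<\epsilon$, then $\PP Z$ and $\Lambda$
are linear spaces in the quadric $P$ whose intersection has expected dimension
$\#S-\#J\le0$. The invariant is their intersection number, which was found in
the proof of Theorem~\ref{thm:A}.\qed

\end{document}
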